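# Electron Locking in Long Superlattices: Shallow Levels at Any Coupling and the Number of Self-Trapped Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an electron self-trapped in a superlattice of $N$ quantum wells with electron-phonon coupling $c$, in the tight-binding and adiabatic approximations. The known classification of these states covers only deep levels. We determine the shallow levels for every $c$. They form a Rydberg-like series $E\simeq-c^2/16n^2$ of narrow clusters, where $n$ is the number of peaks of the wave function. For small $c$ this series is the entire self-trapped spectrum. On the infinite chain, peaks can be placed at will if they are more than about $16\pi^2n^2/c^2$ wells apart, and they cannot be closer. In a finite sample this gives a sharp transition at $n_*=(c^2N/16\pi^2)^{1/3}$, from exponentially many states per level to a single one. The number of localization patterns is $\exp[(\frac23+o(1))\,n_*\ln(N/c)]$.

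PACS numbers: 63.20.Kr, 71.38.-k, 73.21.Cd, 05.45.-a

&nbsp;

A semiconductor superlattice (SSL) can be grown with a narrow miniband and with very many periods. The first property strengthens the coupling of an electron to deformations and favours self-trapping [1,2]. The second allows the electron to divide itself among so many places that each share is coupled only weakly. A long SSL therefore has weakly bound states, however large the nominal coupling may be.

Kusmartsev and Dhillon [3] found, for $c\to\infty$, the spectrum

$$E=(2m+4l-c)/n_w \tag{1}$$

of an electron occupying $n_w$ wells, grouped in $m$ spots, with $l$ changes of sign. Continuation from the anticontinuum limit [4] makes such a classification rigorous for deep levels. Alfimov, Brazhnyi and Konotop [5] proved that it is complete on the infinite chain for $E<-12.4$, and found numerically that it fails above $E\approx-3.45$.

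At shallower energies particular families are known: single peaks [6], computed states with a few peaks [7], and sufficiently distant peaks at fixed $E$, given a transversality condition [8]. To our knowledge the normalized shallow states have been neither classified nor counted. We do this here, with proofs.

Eliminating the deformation as in Ref. [3] gives the nonlinear Schrödinger equation

$$-\psi_{k-1}+2\psi_k-\psi_{k+1}-c\psi_k^3=E\psi_k,\qquad \sum_k\psi_k^2=1. \tag{2}$$

Here $1\le k\le N$ and $\psi_0=\psi_{N+1}=0$, or $k\in\mathbb Z$, which we denote by $N=\infty$. Such states carry no current, so $\psi$ may be taken real. A uniform deformation already lowers the band edge by $c/N$. We therefore call a state **self-trapped** if $E\le-(c/N)\ln N$, or if $E<0$ when $N=\infty$.

A **peak** is a well with $|\psi_{k-1}|<|\psi_k|\ge|\psi_{k+1}|$. The **pattern** of a state is the list of the positions and signs of its $n$ peaks. Equation (2) gives $E\ge-c$, and at a peak it gives $c\psi_k^2\ge-E$. Hence, for $E<0$,

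$$n\le c/|E|. \tag{3}$$

The simplest example is the site-centred polaron of the infinite chain. At small coupling $\mu$ its eigenvalue is $E_1(\mu)=-(\mu^2/16)[1+o(1)]$. If the electron is shared among $n$ distant polarons, each feels the coupling $c/n$, as noted for $n=2$ in Ref. [7]. Put

$$\kappa=\frac{c}{4n},\qquad d_n=\frac{\pi^2}{\kappa^2},\qquad n_*=\Big(\frac{c^2N}{16\pi^2}\Big)^{1/3},\qquad\text{so that}\quad nd_n=N\Big(\frac n{n_*}\Big)^3. \tag{4}$$

Polarons a distance $d$ apart interact with strength $e^{-\kappa d}$, while the lattice pins them with strength $e^{-\pi^2/\kappa}$. The two balance at $d=d_n$. Balances of this kind go back to Bak and Pokrovsky [9]. This estimate is only a guide, and what we prove is the following. Fix a small $\delta>0$.

**(A) Levels.** *There are $E_0>0$ and $N_0$, depending only on $\delta$, such that for all $c>0$ and $N_0\le N\le\infty$, every self-trapped state with $|E|\le E_0$ and $n$ peaks has*

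$$E=E_1(c/n)\Big[1+O\big(e^{-(4\pi^2-\delta)n/c}+N^{-2}\big)\Big]. \tag{5}$$

*If $N=\infty$, its peaks are at least $(1-\delta)d_n$ apart.*

**(B) Patterns.** *There is $\kappa_0(\delta)>0$ such that the following holds for $\kappa\le\kappa_0$ and any $N\le\infty$. Choose $n$ wells at least $(1+\delta)d_n$ apart, and at least half that distance from $0$ and $N+1$. Choose any $n$ signs. Then some solution of (2) has exactly this pattern, and it has $E=-\kappa^2[1+O(\delta)]$.*

**(C) Transition and count.** *Let $N$ be large and $c\le N/\ln^4N$. For each $n\ge(1+\delta)n_*$ there is, up to overall sign, at most one self-trapped state with $n$ peaks. It exists if also $n\le\frac15(cN/\ln N)^{1/2}$. Its peaks alternate in sign and lie within three wells of the points $(j-\frac12)(N+1)/n$.*

*For $c/4\kappa_0\le n\le(1-\delta)n_*$, self-trapped states with $n$ peaks realize at least $(\delta N/n)^n$ patterns. If $c^2N\to\infty$, the total number $Z$ of patterns of self-trapped states satisfies*

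$$\ln Z=\Big[\frac23+o(1)\Big]\Big(\frac{c^2N}{16\pi^2}\Big)^{1/3}\ln\frac Nc. \tag{6}$$

Below, $C$ and $\gamma$ denote positive constants independent of $c$, $N$ and $n$.

We begin by **writing Eq. (2) as a map**. Put

$$E=2-2\cosh h,\qquad \sqrt c\,\psi_k=hq_k,\qquad p_k=\frac{q_{k+1}-q_{k-1}}{2h},\qquad g(q)=\frac{2\cosh h-2}{h^2}\,q-q^3.$$

Then $z_k=(q_k,p_k)$ is an orbit of the area-preserving map

$$F:\qquad q'=q+hp+\tfrac12h^2g(q),\qquad p'=p+\tfrac12h\,[g(q)+g(q')]. \tag{7}$$

The normalization says that the *weight* $h^2\sum q_k^2$ equals $c$. The map is odd and is reversed by $R(q,p)=(q,-p)$. It is a convergent difference scheme, with step $h$, for $\ddot q=q-q^3$. The separatrix loops $q=\pm\sqrt2\,\mathrm{sech}\,s$ of this equation are holomorphic for $|\mathrm{Im}\,s|<\pi/2$. We take $h$ small and allow it to be complex, with $|\arg h|\le\pi/4$.

The next construction follows Fontich and Simó [10]. By Moser's theorem [11], a holomorphic area-preserving map with multipliers $\lambda^{\pm1}$, $|\lambda|>1$, has a convergent normal form in area-preserving coordinates. The domain and the bounds are uniform for maps that are uniformly bounded on a fixed ball and have $|\lambda|$ bounded away from 1.

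Apply this to $F^M$ with $1\le M|h|\le2$. Since $F$ commutes with $F^M$, it is in normal form in the same coordinates. Thus, in a fixed small neighbourhood $U$ of the origin,

$$F(\xi,\eta)=(e^{\Lambda}\xi,\;e^{-\Lambda}\eta),\qquad I=\xi\eta,\qquad \Lambda=\Lambda(I)=h[1+O(I)]. \tag{8}$$

Apart from a common sign, the coordinates are unique up to $(\xi,\eta)\to(e^{f(I)}\xi,e^{-f(I)}\eta)$. We fix $f$ by requiring that $R$ exchange $\xi$ and $\eta$. The coordinates are then odd, holomorphic in $h$, and real for real $h$. By Montel's theorem and uniqueness, they converge as $h\to0$ to those of the differential equation. The line $q=0$ becomes $\xi=-\eta$.

Define $\Gamma(t,I)$ in $U$ by $\xi=X(I)e^{\Lambda t}$, $\eta=I/\xi$, and continue it round the right loop by $\Gamma(t+1,I)=F\Gamma(t,I)$. Since $p$ has a simple zero at the top of the loop, we can choose $X$ so that $p=0$ at $t=0$. One finds $X(0)\to4$ as $h\to0$. The Jacobian of $\Gamma$ has modulus $|\Lambda|$.

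Fix $\theta<\pi/2$ and a small $r>0$. Let $|I|\le r$ and $|h-h_1|\le rh_1$, with $h_1$ real and small. As $h_1\to0$, $\Gamma(s/h,I)$ tends to a solution $\Gamma_0(s,I)=R\Gamma_0(-s,I)$ of the differential equation. The convergence is uniform on a fixed rectangle, which reaches $U$ and contains the segment $[-i\theta,i\theta]$ in its interior. The implicit function theorem therefore gives

$$\Gamma(k-x,I)=R\,\Gamma(x'-k,I'),\qquad x'=x+a(x,I),\qquad I'=I+b(x,I), \tag{9}$$

with $ha$ and $b$ holomorphic and bounded for $|\mathrm{Im}\,x|\le\theta/h_1$.

Applying $F$ shows that (9) holds for all $k$ along the loop, and that $a$ and $b$ have period 1 in $x$. Both vanish at $x=0$, because $R$ fixes $\Gamma(0,I)$. We call the orbit segment (9), or its negative, a *passage* with centre $x$. It leaves $U$ with invariant $I$ and returns with invariant $I'$.

The weight of a passage can be treated in the same way. Expand $h^2q^2$ in $\xi$ and $\eta$, and let $A(I)=O(h^2I)$ collect the powers of $\xi\eta$. Divide each remaining term $\xi^i\eta^j$ by $e^{(i-j)\Lambda}-1$, which has modulus at least $|h|/4$. This gives an even function $B=O\big(h(|\xi|^2+|\eta|^2)\big)$ with $h^2q^2=A+B\circ F-B$.

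Take $z_{k_1}\in U$ before the passage and $z_{k_2}\in U$ after it. Then

$$W(x,I)=h^2\sum_{k=k_1}^{k_2-1}q_k^2+B(z_{k_1})-B(z_{k_2})-(x-k_1)A(I)-(k_2-x')A(I')$$

does not depend on $k_1$ or $k_2$. So $W$ also has period 1 in $x$, and it is $O(h)$ in the strip.

The $j$th Fourier coefficient of a bounded periodic function in this strip is $O(e^{-2\pi|j|\theta/h_1})$. Choosing $2\pi\theta>\pi^2-\delta$, we obtain for $|\mathrm{Im}\,x|\le1$

$$|a|,\ |b|,\ |W(x,I)-W(0,I)|\ \le\ \varepsilon:=e^{-(\pi^2-\delta)/h_1}. \tag{10}$$

After reducing $r$, the same bound holds for two derivatives in $x$ and $I$.

Moreover $W(0,I)=\mu(h)+O(hI)$, where $\mu(h)=4h[1+o(1)]$ is the weight of the symmetric homoclinic orbit $\Gamma(k,0)$. Cauchy's estimate gives $\mu'(h)=4+o(1)$. This orbit is the site-centred polaron, and $E_1$ is defined by $E_1(\mu(h))=2-2\cosh h$. For real $h$ we take $h_1=h$ unless stated otherwise.

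Now consider **a chain of $n$ passages**, with signs $\sigma_j$ and centres $x_j$. Let $I_j$ be the invariant after the $j$th passage. Matching in $U$ by means of (8) gives a separatrix map [12]:

$$I_j=I_{j-1}+b(x_j,I_{j-1}),\qquad x_j'=x_j+a(x_j,I_{j-1}), \tag{11}$$

$$I_j=\tau_jX(I_j)^2e^{-\Lambda(I_j)\ell_j},\qquad \ell_j=x_{j+1}-x_j',\qquad \tau_j=\sigma_j\sigma_{j+1}. \tag{12}$$

For $N=\infty$ the end conditions are $I_0=I_n=0$. For finite $N$ they are $\xi=-\eta$ at $k=0$ and $k=N+1$. These are again of the form (12), with $\tau_0=\tau_n=-1$, $\ell_0=2x_1$ and $\ell_n=2(N+1-x_n')$. Thus

$$\ell_j=D(I_j):=\frac1{\Lambda(I_j)}\ln\frac{X(I_j)^2}{|I_j|},\qquad \tfrac12\ell_0+\ell_1+\dots+\ell_{n-1}+\tfrac12\ell_n=N+1+O(n\varepsilon). \tag{13}$$

Summing the definition of $W$ over the passages turns the normalization into

$$c=\sum_{j=1}^nW(x_j,I_{j-1})+\sum_{j=0}^n\nu_j(I_j),\qquad \nu_j(I)=O(hI\ln|I|). \tag{14}$$

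Here $\nu_j=AD$ for inner gaps. At a wall it is $\frac12AD\mp B$, where $B$ is an analytic function of $I$ because it is even. Equations (11), (12) and (14) are exact, and every real solution with small $I_j$ gives a solution of (2).

Peaks have $q^2\ge1$, so none lies in $U$. Where $|q|\ge0.9$, the profile of a passage rises to a single maximum and then falls, by $C^2$ convergence to $\Gamma_0$. The profile has equal values at $t=\pm1$. Hence each passage has exactly one peak, within two wells of $x_j$. At $t=0$ the profile exceeds its values at $t=\pm1$ by about $h^2/\sqrt2$. So if $x_j$ is within $h^2$ of an integer, that integer is the peak.

We next show that **the invariant cannot drift**, however many passages occur. The use of invariant circles for this purpose is standard [12]. For real $h$ and small $\rho\ge e^{-(\pi^2-2\delta)/h}$, we claim that

$$|I_j|\le\rho\ \text{ for one } j\quad\Longrightarrow\quad |I_j|\le2\rho\ \text{ for all } j. \tag{15}$$

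Put $I=\pm\rho(1+hY)$ with $0\le Y\le3$. On a fixed complex neighbourhood, the return map $(x_j,I_{j-1})\to(x_{j+1},I_j)$ reads

$$x\to x+D(\pm\rho)-Y+O\big(h+\rho|\ln\rho|+\varepsilon/h\rho\big),\qquad Y\to Y+O(\varepsilon/h\rho).$$

It preserves the area $\Lambda\,dx\,dI$. By (9), the passage map sends $(-x',I')$ to $(-x,I)$. Its net flux across a circle $I=\text{const}$ therefore equals its own negative, and vanishes. Hence every closed curve around the cylinder meets its image under the return map.

Moser's twist theorem [13] states that a sufficiently small analytic perturbation of a linear twist with this intersection property has an invariant circle, here in $1\le Y\le2$. Since $Y$ changes by $o(1)$ per passage, no orbit can cross these circles. This proves (15).

We can now **prove (A)**. For $N=\infty$ the orbit tends to the origin as $k\to-\infty$, so $I_0=0$. By (15) it is a chain of passages. There are finitely many by (3), and decay as $k\to+\infty$ forces $I_n=0$. Thus (15) applies with $\rho=e^{-(\pi^2-2\delta)/h}$.

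For finite $N$ we first need one point of the orbit near the origin. Extend $q$ oddly through both walls to a periodic solution. Its mean square is $c/[(N+1)h^2]\le\alpha^2:=2/\ln N$. So some block of $\lceil3/h\rceil$ consecutive wells has mean square at most $\alpha^2$. Let $Q$ be the maximum of $|q|$ on this block, and put $w_k=(q_{k+1}-q_k)/h$.

Each outer third of the block contains a well with $|q|\le2\alpha$. The mean of $w$ between these two wells is therefore $O(\alpha)$. The total variation of $w$ on the block is at most

$$Ch\sum(|q_k|+|q_k|^3)\le C(\alpha+\alpha^2Q).$$

Consequently both $\max|w|$ and $Q$ are at most $C(\alpha+\alpha^2Q)$, and so both are $O(\alpha)$.

The orbit thus enters $U$ with $|I|=O(1/\ln N)$. By (15) it is a chain of passages with all $I_j$ small. The walls lie in $U$, since $q\ne0$ on the rest of a passage.

Equation (14) now gives $c=4nh[1+o(1)]$ as $E_0\to0$ and $N_0\to\infty$. By (13), some $\ell_j$ is at least $N/n-1$. The definition of self-trapping gives

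$$hN/n=[4+o(1)]\,h^2N/c\ge[4-o(1)]\ln N.$$

That gap has $|I_j|\le N^{-3}$, so (15) applies with $\rho=\max(N^{-3},e^{-(\pi^2-2\delta)/h})$.

In both cases (14) becomes

$$c/n=\mu(h)+O(\varepsilon+h\rho|\ln\rho|).$$

Since $\mu'\to4$ and $h=\kappa[1+o(1)]$, this is (5), after renaming $\delta$. For $N=\infty$, Eq. (13) also gives $\ell_j\ge(\pi^2-3\delta)/h^2$, which is the stated spacing.

To construct states we need **a lower bound on the pinning force** with the same exponent as (10):

$$|\partial_xb(0,0)|\ge e^{-(\pi^2+\delta)/h}. \tag{16}$$

This exponent agrees with formal asymptotics and numerical work [14]. We derive the bound in four steps. Let $u_k=hq_k$ be the symmetric orbit $\Gamma(k,0)$. It satisfies $Lu=u^3$, where $(Lu)_k=2u_k\cosh h-u_{k+1}-u_{k-1}$. Write $\hat u(y)=\sum u_ke^{-iky}$.

First, $\hat u\ge0$. The quotient $\langle w,Lw\rangle/\|w\|_4^2$ attains its minimum on $\ell^2(\mathbb Z)$: translate the largest entry of a minimizing sequence to the origin and use the Brezis–Lieb lemma [15]. Replacing $\hat w$ by $|\hat w|$, a familiar device [16], preserves the numerator and does not decrease the denominator. So there is a minimizer with $\hat w\ge0$, which we scale to solve $Lw=w^3$.

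The trial function $\mathrm{sech}\,hk$ gives

$$h^2\sum w_k^2\le\sum w_k^4\le\big[\tfrac{16}3+o(1)\big]h^3.$$

Two passages would have weight about $8h$, so $w$ consists of one passage. It is even, with its maximum at $k=0$. Hence $w=u$.

Second, for any $\beta>\pi/2$,

$$\hat u(y)\ge\gamma e^{-\beta|y|/h},\qquad |y|\le\pi. \tag{17}$$

Indeed, $f(s)=\hat u(hs)$ converges locally uniformly to $\sqrt2\,\pi\,\mathrm{sech}(\pi s/2)$. We can therefore fix $s_0\ge1$ such that, for small $h$, $f(s)\ge8\pi e^{-\beta s}$ on $[s_0,6s_0]$ and $f\ge\gamma$ on $[0,s_0]$. For $6s_0\le s\le\pi/h$, the equation $Lu=u^3$ and positivity give

$$(2+s^2)f(s)\ge\frac1{4\pi^2}\int_{s_1+s_2+s_3=s,\ s_i\ge s_0}f(s_1)f(s_2)f(s_3)\,ds_1ds_2.$$

The triangle has area at least $s^2/8$, and on it $s_i\le s-2s_0$. The bound $f\ge8\pi e^{-\beta s}$ therefore propagates in steps of $2s_0$ up to $s=\pi/h$. This proves (17).

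Third, let $\chi\in\ell^2$ be real and odd, and write $\hat\chi=i\phi\hat u$ with $\phi$ real and odd. Using $Lu=u^3$ and symmetrizing, we find

$$\langle\chi,(L-3u^2)\chi\rangle=\frac1{4(2\pi)^3}\int\Big[\sum_{i=1}^4\phi(y_i)\Big]^2\prod_{i=1}^4\hat u(y_i)\;dy_1dy_2dy_3. \tag{18}$$

The integral is over $y_i\in[-\pi,\pi]$ with $\sum y_i\in2\pi\mathbb Z$. Keep only the part $\Omega$ where $\sum|y_i|\le2\pi$. There the product is at least $\gamma e^{-2\pi\beta/h}$, by (17).

The remaining form $\int_\Omega[\sum\phi(y_i)]^2$ does not depend on $h$, and we show that it is coercive on odd $\phi\in L^2$. The set $\Omega$ contains the umklapp region $y_i\ge0$, $\sum y_i=2\pi$, and its mirror image. The sections of these regions at fixed $y_1$ have area at least $\pi^2/2$. The form is therefore a strictly positive multiplication operator plus an integral operator with bounded kernel, which is compact. It suffices to show that its null space is trivial.

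Suppose $\sum\phi(y_i)=0$ almost everywhere on $\Omega$. Applying $\partial_{y_1}\partial_{y_2}$ in the umklapp region gives $\phi''=0$ on $(0,\pi)$, in the sense of distributions. Hence $\phi=\phi_0\,(y-\pi/2)$ there, for a constant $\phi_0$. On the region $y_1,y_2,y_3>0$, $y_4=-y_1-y_2-y_3$, the sum then equals $-\pi\phi_0$. So $\phi=0$.

Since $\hat u$ is bounded uniformly in $h$, we conclude that

$$\langle\chi,(L-3u^2)\chi\rangle\ge\gamma e^{-2\pi\beta/h}\|\chi\|^2. \tag{19}$$

Fourth, let $v_k$ be the $q$-component of $\partial_t\Gamma(k,0)$, so that $(L-3u^2)v=0$. Take $\chi$ odd, with $\chi_k=v_k$ for $k<0$. The left side of (19) is then $2v_{-1}v_0$. Also $\|\chi\|^2\ge\gamma h$ and $|v_{-1}|\le Ch$. Hence $|v_0|\ge\gamma e^{-2\pi\beta/h}$.

Differentiate (9) in $x$ at $k=x=I=0$, and take the determinant with $R\,\partial_t\Gamma$. This gives $h|\partial_xb|=2|v_0\,\partial_tp|$, where $|\partial_tp|=[\sqrt2+o(1)]h$. Choosing $2\pi\beta<\pi^2+\delta$ proves (16).

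We now **prove (B)**. Let $k_j$ be the chosen wells. Use (10) and (16) with a number $\delta'\ll\delta$ in place of $\delta$. Consider the box

$$|x_j-k_j|\le\zeta:=e^{-3\delta'/\kappa},\qquad |I_j|\le\iota:=e^{-(1+\delta/2)\pi^2/\kappa},\qquad |h-\kappa|\le\delta'\kappa.$$

For $N=\infty$ we fix $I_0=I_n=0$. Each equation changes sign between a pair of opposite faces:

- The spacing hypothesis makes the right side of (12) smaller than $\iota$ in modulus. So (12) changes sign between the faces $I_j=\pm\iota$.
- By (16) and the bound on $\partial_x^2b$, the numbers $b(\pm\zeta,0)$ have opposite signs and modulus at least $e^{-(\pi^2+20\delta')/\kappa}>3\iota$. The terms involving $I_{j-1}$ and $I_j$ contribute at most $3\iota$. So the first equation of (11) changes sign between the faces $x_j=k_j\pm\zeta$.
- The right side of (14) is $4nh[1+o(1)]$, while $c=4n\kappa$. So (14) changes sign between the faces $h=(1\pm\delta')\kappa$.

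The Poincaré–Miranda theorem gives a solution in the box. Since $\zeta<h^2$, its peaks are exactly the $k_j$. None of the smallness conditions involves $n$ or $N$.

To **prove (C)**, first let $n\ge(1+\delta)n_*$ and put $d=(N+1)/n$. By (4),

$$1/\kappa\ge\gamma\ln^{4/3}N,\qquad \kappa d\le(1+1/N)(1+\delta)^{-3}\pi^2/\kappa.$$

Call a quantity *negligible* if it is $O(e^{-\gamma/\kappa})$. It remains negligible when multiplied by powers of $N$ and $1/\kappa$. Use (10) with $h_1=\kappa$, with $\delta'\ll\delta$ in place of $\delta$, and with $r\le\delta'$. Then $\varepsilon|e^{hd}|$ is negligible throughout the disc $|h-\kappa|\le r\kappa$.

We may assume that $\kappa d\ge3.9\ln N$. This holds when $n\le\frac15(cN/\ln N)^{1/2}$. It also holds whenever a self-trapped state with $n$ peaks exists, because (3) gives $|E|\le4\kappa$ and the proof of (A) applies.

Take the first gap $\ell_0$ as a complex shooting parameter, with $|\ell_0-d|\le1/2n$. By contraction, (12) determines $I_0$, which is close to $-16e^{-h\ell_0}$. Generate the further $x_j$ and $I_j$ from (11) and $\ell_j=D(I_j)$, continuing $D$ analytically from $D(I_0)=\ell_0$.

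Inductively $|I_j-I_0|\le n\varepsilon$, and on this range $|D'|\le C/|hI_0|$. So $\ell_j-\ell_0$ and $x_j-(j-\frac12)\ell_0$ are negligible. In particular $|\mathrm{Im}\,x_j|\le1$, as (10) requires. The condition at the right wall becomes

$$n(\ell_0-d)+\text{negligible}=0.$$

By Rouché's theorem it has exactly one root $\ell_0(h)$, which is holomorphic in $h$.

With this root inserted, the right side of (14) is holomorphic in the disc and equals $4nh[1+o(1)]$. By Rouché's theorem again, (14) has exactly one root $h$. Both roots are real, by uniqueness and complex conjugation.

This gives a state with the stated peak positions. All its $I_j$ are negative, so its signs alternate. It has $h=\kappa[1+o(1)]$, and is therefore self-trapped when $n\le\frac15(cN/\ln N)^{1/2}$.

Conversely, any self-trapped state with $n$ peaks is a chain of passages with $h$ in the disc. By (13), some $\ell_j$ is at most $d+1$, so $\varepsilon/|I_j|$ is negligible. All the invariants then have the sign of $I_0<0$, and all the gaps agree up to negligible terms. Hence $\ell_0-d$ is negligible, and the state is the one just found, up to sign.

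Now let $c/4\kappa_0\le n\le(1-\delta)n_*$. By (4), the spacings required in (B) use at most $(1-\delta)^2N+n+1$ wells. At least $\delta N$ wells remain to be distributed freely among the $n+1$ gaps. This gives at least $(\delta N/n)^n$ patterns. The corresponding states are self-trapped, because $\kappa^2N/c\ge(N/c)^{1/3}\ge\ln^{4/3}N$.

When $n_*\to\infty$, we may take $n=\lfloor(1-\delta)n_*\rfloor$ for a lower bound on $Z$. For an upper bound put $n_1=\lceil(1+\delta)n_*\rceil$. There are at most $(2eN/n_1)^{n_1}$ patterns with $n\le n_1$. By the uniqueness just proved, at most $2N$ others are realized. Letting $\delta\to0$ gives $\ln Z\sim n_*\ln(N/n_*)$, which is (6).

It is instructive to compare these results with Eq. (1). For isolated wells ($m=n_w=n$, $l=0$), Eq. (1) gives $2-c/n$, which is the strong-coupling form of $E_1(c/n)$. Equation (5) shows that near the band edge the law $E_1(c/n)$ holds for *every* self-trapped state, at any $c$.

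On the infinite chain, neighbouring levels have relative spacing about $2/n$, so the clusters are disjoint once $n\gg c\ln(2+c)$. For $c\le E_0$ all states satisfy $|E|\le E_0$, and (5) is the entire self-trapped spectrum.

By (3), states with $|E|\ge E_0$ have only $O(c)=o(n_*)$ peaks under the hypotheses of (6). They include all deep states of the anticontinuum classification, and they account for a vanishing fraction of the patterns. At fixed $c$ their patterns are polynomially many in $N$, whereas $\ln Z$ grows as $N^{1/3}\ln N$.

The adiabatic potential $J=E+\frac c2\sum\psi_k^4$ follows at once. Each passage contributes $[\frac{16}3+o(1)]h^3$ to $c^2\sum\psi_k^4$. The shallow states therefore have $J=-(c^2/48n^2)[1+o(1)]$.

A longitudinal magnetic field rescales $c$ [3]. It should thus move the shallow levels as $c^2$ while leaving their ratios $1/n^2$ fixed, which offers a signature without adjustable parameters. We have not studied the lifetimes of these stationary states.

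Three questions remain open. We have not computed $E_0$ or described the levels between $-E_0$ and the deep regime. We have not counted patterns for $c>N/\ln^4N$. Finally, (6) counts patterns exactly to leading order, but gives only a lower bound on the number of states, since several states may share a pattern.

In summary, the shallow self-trapped spectrum of a long SSL is the series $E_1(c/n)\simeq-c^2/16n^2$ at every coupling. The $n$ peaks can be locked independently when they are farther apart than $d_n$. When the sample is too short for this, they form a single rigid array. The crossover at $n_*$ fixes the number of localization patterns.

&nbsp;

[1] S. I. Pekar, *Untersuchungen über die Elektronentheorie der Kristalle* (Akademie-Verlag, Berlin, 1954); T. Holstein, Ann. Phys. **8**, 325 (1959).

[2] E. I. Rashba, in *Excitons*, edited by E. I. Rashba and M. D. Sturge (North-Holland, Amsterdam, 1982), p. 543.

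[3] F. V. Kusmartsev and H. S. Dhillon, *Electron Locking in Semiconductor Superlattices*, arXiv preprint (September 1999).

[4] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).

[5] G. L. Alfimov, V. A. Brazhnyi and V. V. Konotop, Physica D **194**, 127 (2004); arXiv:cond-mat/0402072.

[6] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016); arXiv:1405.3892.

[7] G. Kalosakas, Physica D **216**, 44 (2006); arXiv:nlin/0512028.

[8] R. Parker, P. G. Kevrekidis and B. Sandstede, Physica D **408**, 132414 (2020); arXiv:1910.11864.

[9] P. Bak and V. L. Pokrovsky, Phys. Rev. Lett. **47**, 958 (1981). For formal constructions of bound states from such a balance, see G. Hwang, T. R. Akylas and J. Yang, arXiv:1107.0331.

[10] E. Fontich and C. Simó, Ergod. Th. Dynam. Sys. **10**, 295 (1990).

[11] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956). For uniformity in near-identity families, see Ref. [10].

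[12] B. V. Chirikov, Phys. Rep. **52**, 263 (1979); D. Treschev, Physica D **116**, 21 (1998).

[13] C. L. Siegel and J. K. Moser, *Lectures on Celestial Mechanics* (Springer, Berlin, 1971), §32.

[14] C. J. Lustri, P. G. Kevrekidis and S. J. Chapman, *Exponential asymptotics for translational modes in the discrete nonlinear Schrödinger model*, Quart. Appl. Math.; R. Kusdiantara, F. T. Adriano and H. Susanto, arXiv:2609.27663.

[15] H. Brezis and E. H. Lieb, Proc. Amer. Math. Soc. **88**, 486 (1983).

[16] This is the Hardy–Littlewood majorant property. For its use with ground states, see E. Lenzmann and J. Sok, Int. Math. Res. Not. **2021**, 15040.
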